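\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A note on ample generics and extreme amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study diagonal conjugacy classes in groups that preserve a countable linear order. We prove that in a nontrivial extremely amenable non-archimedean Polish group every diagonal conjugacy class of pairs is meagre. Hence no such group has ample generics, which settles a problem of Kwiatkowska and Malicki. The same conclusion holds for the automorphism group of every linearly ordered $\omega$-categorical structure, and the method also shows that an $\omega$-categorical NIP structure with a generic pair of automorphisms is stable. In the opposite direction, we construct a nontrivial closed subgroup of $\Aut(\Q,<)$ with ample generics.
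\end{abstract}

\maketitle

\section{Introduction}

Recall that a Polish group is {\em non-archimedean} if its open subgroups form a neighbourhood basis at the identity. Up to isomorphism, these are the automorphism groups of countable structures, with the topology of pointwise convergence. Two of the most studied properties of such groups are ample generics and extreme amenability. The first is typically obtained by extending partial automorphisms of finite structures, and the second from Ramsey theory. We show that they are incompatible. This section presents the results and their background. They are proved in Sections~\ref{sec:fresh}, \ref{sec:pairs} and~\ref{sec:example}.

Groups act on the right, so $(x)fg$ is obtained from $x$ by applying first $f$ and then $g$. We write $G_x$ for the stabiliser of a point $x$, and $\Fix(E)$ for the set of points fixed by all elements of $E$.

\begin{definition}
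The {\em diagonal conjugacy class} of $(f_1,\ldots,f_n)\in G^n$ is the set $\{(c^{-1}f_1c,\ldots,c^{-1}f_nc): c\in G\}$. A Polish group $G$ has {\em ample generics} if $G^n$ contains a comeagre diagonal conjugacy class for each $n\geq 1$.
\end{definition}

This notion goes back to Hodges, Hodkinson, Lascar and Shelah~\cite{HHLS}. Kechris and Rosendal~\cite{KR} proved that every homomorphism from a group with ample generics to a separable group is continuous, so the Polish topology of such a group is determined by its algebraic structure. Examples include $\Sym(\N)$ and the automorphism group of the random graph.

\begin{definition}
A topological group is {\em extremely amenable} if each of its continuous actions on a nonempty compact Hausdorff space has a fixed point.
\end{definition}

By a theorem of Kechris, Pestov and Todor\v{c}evi\'c~\cite{KPT}, the extremely amenable non-archimedean Polish groups are the automorphism groups of the limits of ordered Fra\"iss\'e classes with the Ramsey property. Examples include $\Aut(\Q,<)$ and the automorphism group of the ordered random graph. The following problem is the subject of~\cite{KM}.

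\begin{question}[Kwiatkowska, Malicki]\label{q:KM}
Is there a nontrivial non-archimedean Polish group which is extremely amenable and has ample generics?
\end{question}

Among all Polish groups there are such examples. The group of measurable maps $L^0([0,1],\Sym(\N))$ has ample generics by Ka\"ichouh and Le Ma\^itre~\cite{KL}, and it is extremely amenable by Pestov and Schneider~\cite{PS}. In the non-archimedean setting, a number of candidates have been excluded. Hodkinson showed that $\Aut(\Q,<)$ has no comeagre diagonal conjugacy class of pairs (see~\cite{Truss2}). Slutsky~\cite{Slutsky} proved that all such classes are meagre, both for this group and for the automorphism group of the ordered rational Urysohn space. Kwiatkowska and Malicki~\cite{KM} ruled out a comeagre class of pairs for the universal ordered boron tree and the universal ordered poset, and gave sufficient conditions which apply to further ordered structures. We are not aware of an earlier answer to Question~\ref{q:KM}, even for $\omega$-categorical structures. Our main result answers it in full.

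\begin{theorem}\label{th:main}
Let $G$ be a nontrivial extremely amenable non-archimedean Polish group. Then for each $n\geq 2$ every diagonal conjugacy class in $G^n$ is meagre. In particular, $G$ does not have ample generics.
\end{theorem}

The bound $n\geq 2$ is sharp, because $\Aut(\Q,<)$ has a comeagre conjugacy class~\cite{Truss1}. For $\omega$-categorical structures the Ramsey property is not needed.

\begin{theorem}\label{th:cat}
Let $M$ be a countably infinite $\omega$-categorical structure and $G=\Aut(M)$.
\begin{enumerate}[\rm(i)]
\item If $G$ preserves a linear order on $M$, then for each $n\geq 2$ every diagonal conjugacy class in $G^n$ is meagre.
\item If $M$ interprets an infinite linear order, possibly with parameters, then $G^2$ has no comeagre diagonal conjugacy class.
\end{enumerate}
\end{theorem}

Simon~\cite{Simon} proved that every unstable $\omega$-categorical NIP structure interprets an infinite linear order. So Theorem~\ref{th:cat} has the following consequence.

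\begin{corollary}
Let $M$ be a countable $\omega$-categorical NIP structure. If $\Aut(M)^2$ has a comeagre diagonal conjugacy class, then $M$ is stable.
\end{corollary}

These results may suggest that an invariant linear order is by itself an obstruction to ample generics. This turns out to be false.

\begin{theorem}\label{th:example}
There exists a nontrivial closed subgroup of $\Aut(\Q,<)$ with ample generics.
\end{theorem}

We derive Theorems~\ref{th:main} and~\ref{th:cat} from two results about actions on the real line, for which we need some terminology.

\begin{definition}
A {\em line action} of a non-archimedean Polish group $G$ is an action on $\R$ by increasing homeomorphisms such that $G_r$ is open for each $r\in\Q$. An {\em orbital} of a subgroup $V\leq G$ is a connected component of $\R\setminus\Fix(V)$. Given $E\subseteq G$, a point $x\in\R$ is {\em fresh for $(V,E)$} if for each $e\in E$ either $(x)e=x$, or $x$ and $(x)e$ lie in the same orbital of $V$.
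\end{definition}

\begin{definition}
A line action of $G$ is {\em flexible} if the following holds for all open subgroups $V\leq U\leq G$ and all finite $E\subseteq U$. For every orbital $J$ of $U$ and every $x\in J$, the orbit $(x)U$ contains points fresh for $(V,E)$ arbitrarily close to each of the two ends of $J$.
\end{definition}

A non-archimedean Polish group $G$ is {\em Roelcke precompact} if for each open subgroup $V$ there are only finitely many double cosets $VgV$. Automorphism groups of countable $\omega$-categorical structures have this property, since they have finitely many orbits on tuples of each length.

\begin{theorem}\label{th:flex}
Let $G$ be a non-archimedean Polish group which is extremely amenable or Roelcke precompact. Then every line action of $G$ is flexible.
\end{theorem}

\begin{theorem}\label{th:pairs}
Let $G$ be a non-archimedean Polish group with a flexible line action. If at least one of $f,g\in G$ acts nontrivially, then the diagonal conjugacy class of $(f,g)$ is meagre in $G^2$.
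\end{theorem}

Our approach shares its use of trajectories with the argument by which Bardyla, Elliott, Mitchell and P\'eresse~\cite{BEMP} showed that the semigroup Zariski topology of a group with no algebraicity is hyperconnected. They solve inequations between words by following the trajectory of a point. Each new value is chosen so that a fixed finite set of constants cannot send it onto a point used before. We follow a trajectory in order to reverse an inequality between words. Fresh points resemble their choice: the constants cannot send such a point onto, or across, another point which is fixed by $V$. Perturbing a pair of increasing maps along an orbit is also the idea behind Hodkinson's theorem and behind Navas's proof~\cite{Navas} that non-abelian free groups have no isolated left orders.

The main difficulty is that our groups may have algebraicity. The stabiliser of the points already visited may then leave no room for the next choice. For this reason we do not fix the earlier part of the trajectory. We let it move, and show that it affects the outcome only through a finite colouring of each of the two generators.

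\section{Fresh points of line actions}\label{sec:fresh}

The aim of this section is to prove Theorem~\ref{th:flex} and to show that flexibility yields whole intervals of fresh points. We often use the following observation. If $J$ is an orbital of $V$ and $x\in J$, then $J$ is $V$-invariant, and the orbit $(x)V$ comes arbitrarily close to both ends of $J$. Indeed, the supremum and the infimum of an orbit are fixed by $V$ whenever they are finite.

Line actions arise in the following standard way.

\begin{lemma}[Folklore]\label{lem:line}
Suppose that a non-archimedean Polish group $G$ acts on a nonempty countable linear order $X$ by automorphisms, with open point stabilisers. Then $G$ has a line action with the same kernel.
\end{lemma}

\begin{proof}
Order $X\times\Q$ lexicographically and put $(x,q)g=((x)g,q)$. This order is isomorphic to $(\Q,<)$, and every automorphism of $(\Q,<)$ extends uniquely to an increasing homeomorphism of $\R$.
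\end{proof}

Fix a line action of $G$. For a finite set $E\subseteq G$ with $1_G\in E=E^{-1}$, define $\mu_E:\R\to\R$ by
\[(x)\mu_E=\max\{(x)e:e\in E\}.\]
Then $\mu_E$ is an increasing homeomorphism, $(x)\mu_E\geq x$, and $(x)\mu_E^{-1}=\min\{(x)e:e\in E\}$. The set of fixed points of $\mu_E$ is $\Fix(E)$.

\begin{lemma}\label{lem:colour}
Let $V\leq G$, and let $E\subseteq G$ be finite with $1_G\in E=E^{-1}$. There is a $V$-invariant colouring $c:\R\to\{0,1\}$ such that $y$ is fresh for $(V,E)$ whenever $c$ is constant on $(y)E^2$.
\end{lemma}

\begin{proof}
Put $\mu=\mu_E$ and $H=\langle V,E\rangle$. Let $D$ be a maximal subset of $\Fix(V)\setminus\Fix(E)$ such that the intervals $[d,(d)\mu)$, $d\in D$, are pairwise disjoint. Note that an interval of the form $(x,(x)\mu]$ contains at most one point of $D$.

Let $I$ be an orbital of $H$ and $C\subseteq I$ be compact. The continuous function $x\mapsto (x)\mu-x$ is positive on the compact set $C\cap\Fix(V)$, so $C\cap D$ is finite. Hence we can colour $I$ so that points $x<x'$ get different colours exactly when $|D\cap(x,x']|$ is odd. Do this for every orbital of $H$, and give colour $0$ to the points of $\Fix(H)$. If $v\in V$ moves $x$, then the closed interval between $x$ and $(x)v$ misses $\Fix(V)$. So the resulting colouring $c$ is $V$-invariant.

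Suppose that $y$ is not fresh for $(V,E)$. Then $\mu$ moves $y$, and the interval $[(y)\mu^{-1},(y)\mu]$ contains a point $z\in\Fix(V)$. This interval contains no fixed point of $\mu$, so $z\notin\Fix(E)$. By the maximality of $D$, there is $d\in D$ with $(z)\mu^{-1}<d<(z)\mu$. Thus $d\in((y)\mu^i,(y)\mu^{i+1}]$ for some $i\in\{-2,-1,0,1\}$. The two ends of this interval lie in $(y)E^2$ and have different colours.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:flex}}]
Let $V\leq U$ be open subgroups, $E\subseteq U$ be finite, $J$ be an orbital of $U$ and $x\in J$. We may assume that $1_G\in E=E^{-1}$. We treat the right end of $J$, the argument for the left end being symmetric.

Assume that $G$ is extremely amenable. Open subgroups of extremely amenable groups are extremely amenable~\cite{BPT}, so $U$ is extremely amenable. The group $U$ acts continuously on the compact space of all functions $\chi:U/V\to\{0,1\}$, where $\chi\cdot u$ is the function $gV\mapsto(ugV)\chi$. The fixed points of this action are the constant functions.

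Let $c$ be the colouring from Lemma~\ref{lem:colour}. For $y\in\R$ let $c_y$ be the function $gV\mapsto((y)g)c$, which is well defined because $c$ is $V$-invariant. Then $c_y\cdot u=c_{(y)u}$, and so
\[Y=\bigcap_{t\in J}\overline{\{c_y: y\in(x)U,\ y>t\}}\]
is a nonempty compact $U$-invariant set. Hence $Y$ contains a constant function. It follows that for each $t\in J$ there is $y\in(x)U$ with $y>t$ such that $c$ is constant on $(y)E^2$. This point $y$ is fresh for $(V,E)$.

Now assume that $G$ is Roelcke precompact. Pick $r\in J\cap\Q$. The open subgroup $V_r$ has finitely many double cosets, so $(r)U$ is a union of finitely many $V$-orbits. One of them, say $(r')V$, has supremum $\sup J$. Then $[r',\sup J)$ is contained in one orbital of $V$. If $y\in J$ is close enough to $\sup J$, then $(y)E\subseteq[r',\sup J)$, and so $y$ is fresh for $(V,E)$.
\end{proof}

The auxiliary map $\phi$ in the next proof is a variant of a map used in the classification of group actions on the circle and the line, see~\cite{Malyutin,Margulis}.

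\begin{lemma}\label{lem:interval}
Suppose that the line action is flexible. Let $V\leq W$ be open subgroups of $G$, $E\subseteq W$ be finite, $J$ be an orbital of $W$, $K=[\alpha,\beta]\subseteq J$ and $y\in J$. Then there is $u\in W$ such that $(\beta)u<y$ and every point of $(K)u$ is fresh for $(V,E)$.
\end{lemma}

\begin{proof}
Add to $E$ an element of $W$ which sends $\min\{\alpha,y\}$ above $\max\{\beta,y\}$. Then $K\cup\{y\}$ lies in a single orbital $I$ of the open subgroup $U=\langle V,E\rangle$. Let $O$ be the set of all $x\in I$ such that $x<y$ and $x$ is fresh for $(V,E)$. A fresh point which is fixed by $V$ is also fixed by $E$, so it cannot belong to $I$. Hence for each $x\in O$ the set $\{x\}\cup(x)E$ lies in an orbital of $V$, which shows that $O$ is open. By flexibility, $O$ meets every $U$-orbit in $I$. Therefore it suffices to find a point of $I$ each neighbourhood of which contains $(K)u$ for some $u\in U$.

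Define $\phi:I\to I$ by
\[(x)\phi=\inf\{(\beta)u: u\in U,\ (\alpha)u\geq x\}.\]
The map $\phi$ is nondecreasing, commutes with each element of $U$, and satisfies $(x)\phi\geq x$. Fix $x_0\in I\cap\Q$ and let $x_n=(x_0)\phi^n$. For all $n$ and all $\varepsilon>0$ the interval $[x_n,x_{n+1}+\varepsilon)$ contains a set $(K)u$ with $u\in U$. So if the nondecreasing sequence $(x_n)$ converges in $I$, then its limit is as required.

Suppose instead that $x_n$ tends to $\sup I$. Each $x_n$ is fixed by the open subgroup $U_{x_0}$. Choose $t\in U$ with $(x_0)t\geq x_1$. Then $(x_n)t=((x_0)t)\phi^n\geq x_{n+1}$ for all $n$. Every $x\in[x_0,\sup I)$ belongs to some $[x_n,x_{n+1})$, and then $x<x_{n+1}\leq(x)t$. Thus no point of $[x_0,\sup I)$ is fresh for $(U_{x_0},\{t\})$, contrary to flexibility.
\end{proof}

\section{Diagonal conjugacy classes in groups with a flexible action}\label{sec:pairs}

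Here we prove Theorem~\ref{th:pairs} and deduce Theorems~\ref{th:main} and~\ref{th:cat}. Fix a line action of $G$ and a point $a\in\Q$. We regard $\infty$ as a fixed point of every element of $G$. For $h\in G$ and $x\in\R$ let $\sgn_x(h)\in\{-1,0,1\}$ be the sign of $(x)h-x$, and put $\sgn_\infty(h)=0$.

\begin{definition}
Two pairs $(f,g),(f',g')\in G^2$ are {\em $a$-equivalent} if
\[\sgn_a(w(f,g))=\sgn_a(w(f',g'))\]
for every group word $w$ in two variables.
\end{definition}

\begin{lemma}\label{lem:local}
If the diagonal conjugacy class of $(f,g)$ is not meagre, then there is an open subgroup $W\leq G_a$ such that all pairs in $WfW\times WgW$ are $a$-equivalent.
\end{lemma}

\begin{proof}
Let $C=\{(c^{-1}fc,c^{-1}gc):c\in G_a\}$. Since $G_a$ has countable index, the diagonal conjugacy class of $(f,g)$ is a countable union of conjugates of $C$. So $C$ is not meagre, and the interior $O$ of $\overline C$ is nonempty. The set $O$ meets $C$ and is invariant under conjugation by $G_a$, hence $(f,g)\in O$. Choose an open subgroup $W\leq G_a$ with $WfW\times WgW\subseteq O$.

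Each pair in $C$ is $a$-equivalent to $(f,g)$. For each word $w$ the map $(f',g')\mapsto(a)w(f',g')$ is locally constant, because $G_a$ is open. Hence each pair in $\overline C$ is $a$-equivalent to $(f,g)$ as well.
\end{proof}

We now push $a$ to the right as far as possible, using the two generators in turn.

\begin{definition}
Given $(f,g)\in G^2$, let $h_i=f$ for even $i$ and $h_i=g$ for odd $i$. Put $\eta_0=a$ and
\[\eta_{i+1}=\sup\{(\eta_i)h_i^k:k\in\Z\},\qquad \sigma_i=\sgn_{\eta_i}(h_i).\]
Thus $\eta_{i+1}$ is the least fixed point of $h_i$ in $[\eta_i,\infty]$. We call $(\eta_i)_{i\geq0}$ the {\em trajectory} and $(\sigma_i)_{i\geq0}$ the {\em signature} of $(f,g)$.
\end{definition}

\begin{lemma}\label{lem:signature}
Any two $a$-equivalent pairs have the same signature.
\end{lemma}

\begin{proof}
Let $\Omega=(a)\langle f,g\rangle$. Put $L_0=\{x\in\Omega:x\leq a\}$ and $L_{i+1}=\bigcup_{k\in\Z}(L_i)h_i^k$. By induction, $L_i$ is an initial segment of $\Omega$ with supremum $\eta_i$. If $\sigma_i=1$, then $(L_i)h_i\supsetneq L_i$. If $\sigma_i=-1$, then $(L_i)h_i\subsetneq L_i$. If $\sigma_i=0$, then $(L_i)h_i=L_i$, because $L_i$ is one of the sets $\{x\in\Omega:x<\eta_i\}$ and $\{x\in\Omega:x\leq\eta_i\}$. So the signature depends only on the isomorphism type of $(\Omega,<,a,f,g)$. If $(f',g')$ is $a$-equivalent to $(f,g)$, then $(a)w(f,g)\mapsto(a)w(f',g')$ is an isomorphism between the corresponding structures.
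\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:pairs}}]
Choose $a\in\Q$ which is moved by $f$ or by $g$, and assume that the diagonal conjugacy class of $(f,g)$ is not meagre. Let $W$ be as in Lemma~\ref{lem:local}. Put $E=\{1_G,f^{\pm1},g^{\pm1}\}$ and $\mu=\mu_E$. Call an orbital $(z,z')$ of $W$ {\em long} if $a\leq z$ and $(z)\mu<z'$.

\begin{claim}\label{cl:long}
There is a leftmost long orbital $J=(\zeta,\zeta')$, and $(\zeta)\mu>\zeta$. Moreover, for some $m\geq0$ there are points $a=z_0<z_1<\cdots<z_m=\zeta$ of $\Fix(W)$ such that $z_{j+1}\leq(z_j)\mu$ for all $j<m$.
\end{claim}

\begin{proof}
Let $I$ be the orbital of $\langle W,f,g\rangle$ containing $a$. By flexibility, some $x\in I$ with $x>a$ is fresh for $(W,E)$. If $W$ fixed $x$, then so would $E$, which is impossible as $x\in I$. Hence $(x)E$ lies in an orbital $(b,b')$ of $W$. Since $W$ fixes $a$, we have $a\leq b$. Also $(b)\mu<(x)\mu<b'$, so this orbital is long.

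The compact set $\Fix(W)\cap[a,b]$ is contained in $I$, so it contains no fixed point of $\mu$. Thus there is $\delta>0$ such that $(z)\mu\geq z+\delta$ for all $z$ in this set. Every long orbital with left end in $[a,b]$ has length greater than $\delta$. So there are finitely many of them, and a leftmost one $J=(\zeta,\zeta')$ exists. Clearly $(\zeta)\mu>\zeta$.

Let $Z=\Fix(W)\cap[a,\zeta]$ and $z_0=a$. While $z_j<\zeta$, let $z_{j+1}$ be the largest point of $Z\cap[z_j,(z_j)\mu]$. If $z_{j+1}=z_j$, then $(z_j)\mu<\zeta$ and the interval $(z_j,(z_j)\mu]$ misses $\Fix(W)$. Then $z_j$ is the left end of a long orbital, contrary to the choice of $J$. Hence $z_{j+1}>z_j$. Finally, $z_{j+2}>(z_j)\mu\geq z_j+\delta$ whenever $z_{j+2}$ is defined, so the sequence reaches $\zeta$.
\end{proof}

Interchanging $f$ and $g$, or inverting one of them, affects neither $E$ nor the conclusion of Lemma~\ref{lem:local}. So we may assume that
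\[(\zeta)f>\zeta\quad\text{and}\quad(\zeta)g\geq\zeta.\]
By Lemma~\ref{lem:signature}, all pairs in $WfW\times WgW$ have one and the same signature $(\sigma_i)_{i\geq0}$. For $h\in G$ let $p(h)$ be the least fixed point of $h$ in $[\zeta,\infty]$, and define the {\em profile} of $h$ by
\[T(h)=\{j<m: h\text{ has a fixed point in }[z_j,z_{j+1})\}.\]
There are only finitely many profiles.

\begin{claim}\label{cl:time}
Let $(\eta_i)_{i\geq0}$ be the trajectory of a pair $(f',g')\in WfW\times WgW$. There is a least integer $N\geq1$ with $\eta_N\geq\zeta$, and it depends only on $T(f')$ and $T(g')$. Moreover, $\eta_N=p(f')$ if $N$ is odd, and $\eta_N=p(g')$ if $N$ is even.
\end{claim}

\begin{proof}
Let $j<m$. Some $e\in\{f^{\pm1},g^{\pm1}\}$ satisfies $(z_j)e\geq z_{j+1}$. Since $W$ fixes $z_j$ and $z_{j+1}$, each element of $WeW$ satisfies the same inequality. Hence at least one of $f'$ and $g'$ has no fixed point in $[z_j,z_{j+1}]$.

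Let $h_i=f'$ for even $i$ and $h_i=g'$ for odd $i$. Put $j(i)=j$ if $\eta_i\in[z_j,z_{j+1})$, and $j(i)=m$ if $\eta_i\geq\zeta$. Then $j(1)=\min(T(f')\cup\{m\})$. Suppose that $i\geq1$ and $j(i)<m$. As $h_{i-1}$ fixes $\eta_i$, the element $h_i$ has no fixed point in $[z_{j(i)},z_{j(i)+1}]$. Therefore
\[j(i+1)=\min\{j\in T(h_i)\cup\{m\}: j>j(i)\}.\]
So $j(i)$ reaches $m$, and the first $N\geq1$ with $j(N)=m$ is determined by the two profiles. Finally, $\eta_{N-1}\leq\zeta\leq\eta_N$, and $\eta_N$ is the least fixed point of $h_{N-1}$ in $[\eta_{N-1},\infty]$. Thus $\eta_N=p(h_{N-1})$.
\end{proof}

Since $J$ is long, we can fix $y\in J$ such that $\beta=(y)\mu\in J$. Let
\[D=\{u\in W:(\beta)u<y\}.\]
Suppose that $u\in D$, $h\in\{f,g\}$ and $(\zeta)h>\zeta$. Then $hu$ maps $[\zeta,y]$ into its subinterval $[(\zeta)hu,(\beta)u]$. So $hu$ has a fixed point in $[\zeta,y]$, and
\begin{equation}\label{eq:trap}
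\zeta<(\zeta)hu\leq p(hu)\leq(\beta)u<y.
\end{equation}
We obtain a contradiction in each of the following two cases:
\begin{enumerate}[\rm(i)]
\item $(\zeta)g>\zeta$;
\item $(\zeta)g=\zeta$.
\end{enumerate}

(i) Choose $u_0,u_1,\ldots\in D$ such that $(\beta)u_k$ tends to $\zeta$. After passing to a subsequence, neither $T(fu_k)$ nor $T(gu_k)$ depends on $k$. Then Claim~\ref{cl:time} gives the same number $N$ for all pairs $(fu_k,gu_l)$. Suppose that $N$ is odd. Then
\[\sgn_{p(fu_k)}(gu_l)=\sigma_N\quad\text{for all }k,l.\]
First fix $l$. By~\eqref{eq:trap}, the points $p(fu_k)$ tend to $\zeta$, while $(\zeta)gu_l>\zeta$. Taking $k$ large we get $\sigma_N=1$. Now fix $k$. The image of $p(fu_k)$ under $gu_l$ is at most $(\beta)u_l$, which is smaller than $p(fu_k)$ for large $l$. So $\sigma_N=-1$, a contradiction. If $N$ is even, the same argument applies with the roles of $f$ and $g$ exchanged.

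(ii) Let $(f',g')\in WfW\times WgW$, and let $N$ be as in Claim~\ref{cl:time}. If $N$ is odd, then $\eta_N=p(f')$. If $N$ is even, then $\eta_N=p(g')=\zeta$, and so $\eta_{N+1}=p(f')$. Thus $\sgn_{p(f')}(g')$ equals $\sigma_N$ or $\sigma_{N+1}$, respectively. In either case
\begin{equation}\label{eq:finite}
\sgn_{p(f')}(g')\text{ depends only on }T(f')\text{ and }T(g').
\end{equation}

Choose $u_1,\ldots,u_k\in D$ such that for each $u\in D$ we have $T(fu)=T(fu_i)$ for some $i$. Put $p_i=p(fu_i)$. By~\eqref{eq:trap}, $\zeta<p_i<y$, and hence $\zeta<(p_i)g^{-1}<\beta$. So both $p_i$ and $(p_i)g^{-1}$ lie in the orbital $J$, and there are $s_i,t_i\in W$ and $r_i\in\Q$ such that
\[(p_i)s_i<r_i<(p_i)g^{-1}<(p_i)t_i.\]
Let $V$ be the pointwise stabiliser of $\{r_1,\ldots,r_k\}$ in $W$, and put $E'=\{s_1,t_1,\ldots,s_k,t_k\}$. For all $i$ and all $v\in V$ we have
\[\sgn_{p_i}(s_ivg)=-1\quad\text{and}\quad\sgn_{p_i}(t_ig)=1.\]

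Apply Lemma~\ref{lem:interval} to $V$, $E'$ and the interval $K=[(\zeta)f,\beta]\subseteq J$. We get $u\in D$ such that every point of $(K)u$ is fresh for $(V,E')$. By~\eqref{eq:trap}, the point $x=p(fu)$ is one of them. Choose $i$ with $T(fu)=T(fu_i)$. The elements $s_ivg$ and $t_ig$ belong to $WgW$, so by~\eqref{eq:finite} each of them has the same sign at $x$ as at $p_i$. In other words,
\[(x)s_iv<(x)g^{-1}<(x)t_i\quad\text{for all }v\in V.\]
In particular $(x)s_i\neq(x)t_i$. Since $x$ is fresh, these two points lie in the same orbital of $V$. But then $(x)s_iv>(x)t_i$ for some $v\in V$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:faithful}
If a nontrivial non-archimedean Polish group $G$ has a faithful flexible line action, then for each $n\geq2$ every diagonal conjugacy class in $G^n$ is meagre.
\end{corollary}

\begin{proof}
Fix $g\in G\setminus\{1_G\}$. No point of an orbital of $\langle g\rangle$ is fresh for $(\{1_G\},\{g\})$. So flexibility implies that $G$ is not discrete, and the class $\{(1_G,1_G)\}$ is meagre. All other classes in $G^2$ are meagre by Theorem~\ref{th:pairs}. A class in $G^n$ is contained in $C\times G^{n-2}$ for some class $C\subseteq G^2$, and so it is meagre too.
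\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:main}}]
View $G$ as a closed subgroup of $\Sym(\N)$. It acts continuously on the compact space of all linear orders on $\N$, so it preserves one of them. By Lemma~\ref{lem:line}, $G$ has a faithful line action, which is flexible by Theorem~\ref{th:flex}. Now apply Corollary~\ref{cor:faithful}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:cat}}]
(i) The group $G$ is nontrivial and Roelcke precompact. So the statement follows from Lemma~\ref{lem:line}, Theorem~\ref{th:flex} and Corollary~\ref{cor:faithful}.

(ii) Let $X$ be the interpreted linear order, and let $U\leq G$ be the pointwise stabiliser of the finitely many parameters used. Then $U$ is open in $G$ and Roelcke precompact. It acts on $X$ by automorphisms, with open point stabilisers and finitely many orbits. As $X$ is infinite, the action is nontrivial. So the set $O$ of pairs in $U^2$ with at least one entry acting nontrivially is a nonempty open subset of $G^2$.

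Let $(f,g)\in O$. By Lemma~\ref{lem:line} and Theorems~\ref{th:flex} and~\ref{th:pairs}, the diagonal conjugacy class of $(f,g)$ under $U$ is meagre in $U^2$, and thus in $G^2$. Its class under $G$ is a countable union of conjugates of this set, so it is also meagre. A comeagre class would have to meet $O$, and therefore there is none.
\end{proof}

\section{A closed subgroup of $\Aut(\Q,<)$ with ample generics}\label{sec:example}

It remains to prove Theorem~\ref{th:example}. We follow the scheme of~\cite{HHLS}, which obtains ample generics by extending partial automorphisms and then amalgamating. Finite linear orders have no nontrivial automorphisms, so we work with finitely generated structures instead of finite ones.

In this section a {\em structure} is a possibly empty linear order equipped with unary operations $\phi_0,\phi_1,\ldots$, which need not be monotone. Suppose that $A=B_1\cap B_2$ is a common substructure of $B_1$ and $B_2$. The {\em amalgam} of $B_1$ and $B_2$ over $A$ is the structure on $B_1\cup B_2$ which extends both, with the order completed as follows. For $x\in B_1\setminus A$ and $y\in B_2\setminus A$ we put $y<x$ if $y<z<x$ for some $z\in A$, and $x<y$ otherwise. That is, in each cut of $A$ the points of $B_1$ precede those of $B_2$. If automorphisms of $B_1$ and $B_2$ restrict to the same automorphism of $A$, then their union is an automorphism of the amalgam.

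Call a nonempty class of finitely generated structures {\em admissible} if it has countably many isomorphism types and is closed under isomorphisms, finitely generated substructures and amalgams. By Fra\"iss\'e's theorem~\cite[Theorem 7.1.2]{Hodges}, an admissible class is the class of finitely generated structures embeddable in some countable ultrahomogeneous structure, called its {\em limit}. A finitely generated structure has countably many finitely generated substructures, and there are countably many embeddings between two such structures. Hence every countable set of finitely generated structures is contained in an admissible class.

\begin{lemma}\label{lem:extend}
Let $A$ be a finitely generated structure and $p_1,\ldots,p_n$ be isomorphisms between finitely generated substructures of $A$. Then $A$ is a substructure of a finitely generated structure $B$ such that each $p_i$ extends to an automorphism of $B$.
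\end{lemma}

\begin{proof}
Embed $A$ in the limit of an admissible class and extend each $p_i$ to an automorphism of this limit. This defines an action of the free group $F$ of rank $n$. Since the operations are unary, $A'=\bigcup_{w\in F}(A)w$ is an $F$-invariant substructure.

Let $B$ be the disjoint union of $A'$ and $F$. Order $F$ by a right-invariant linear order and place it above $A'$. Let $s_0,\ldots,s_{2n-1}$ be the free generators of $F$ and their inverses, and let $a_0,\ldots,a_{k-1}$ generate $A$. For $w\in F$ put
\[(w)\phi_i=\begin{cases}
s_iw&\text{if }i<2n,\\
(a_{i-2n})w&\text{if }2n\leq i<2n+k,\\
w&\text{otherwise.}
\end{cases}\]
Then $B$ is generated by $1_F$. The given action on $A'$ and right multiplication on $F$ together form an action of $F$ on $B$ by automorphisms, in which the free generators extend $p_1,\ldots,p_n$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:example}}]
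Start with the two-element structure in which every $\phi_i$ is the identity. Alternately pass to an admissible class and add one structure $B$ from Lemma~\ref{lem:extend} for each isomorphism type of $(A,p_1,\ldots,p_n)$ with $A$ in that class. The union of the resulting countable chain is an admissible class $\mathcal K$ within which Lemma~\ref{lem:extend} holds. Let $M$ be its limit and $G=\Aut(M)$.

The two points of the initial structure lie in the same orbit, so $G$ is nontrivial. The action on $M\times\Q$ from the proof of Lemma~\ref{lem:line} is a topological embedding of $G$ into $\Aut(\Q,<)$. Its image is closed because $G$ is Polish.

Fix $n\geq1$. A {\em system} is a pair $(A,\bar p)$ with $A\in\mathcal K$ and $\bar p\in\Aut(A)^n$. If $A$ is a substructure of $M$, let $[\bar p]$ be the set of tuples in $G^n$ extending $\bar p$. It is nonempty by ultrahomogeneity, and clopen since $A$ is finitely generated. Call $\bar f\in G^n$ {\em generic} if the following conditions hold:
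\begin{enumerate}
\item for each finite $S\subseteq M$ there is a system $(A,\bar p)$ with $S\subseteq A\subseteq M$ and $\bar f\in[\bar p]$;
\item for each system $(A,\bar p)$ with $A\subseteq M$ and each system $(B,\bar q)$ extending it, either $\bar f\notin[\bar p]$, or there is an embedding of $(B,\bar q)$ into $(M,\bar f)$ which is the identity on $A$.
\end{enumerate}
Taking $(B,\bar q)$ up to isomorphism over $A$, these are countably many requirements, and each of them defines an open subset of $G^n$. Let us check that these subsets are dense.

For (1), let $\bar f\in G^n$, and let $S'$ be any finite set with $S\subseteq S'\subseteq M$. Let $A$ be generated by $S'\cup(S')f_1\cup\cdots\cup(S')f_n$. The restrictions of $f_1,\ldots,f_n$ to the substructure generated by $S'$ extend to automorphisms $\bar q$ of some $B\in\mathcal K$ containing $A$. By ultrahomogeneity, we may assume that $A\subseteq B\subseteq M$. Every tuple in $[\bar q]$ agrees with $\bar f$ on $S'$ and meets the requirement.

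For (2), the previous paragraph shows that every nonempty open subset of $G^n$ contains a set $[\bar r]$, where $(C,\bar r)$ is a system with $A\subseteq C\subseteq M$. If $\bar r$ does not extend $\bar p$, then $[\bar r]\cap[\bar p]=\varnothing$. Otherwise, $\bar r$ and $\bar q$ combine to a tuple $\bar s$ of automorphisms of the amalgam of $C$ and a copy of $B$ over $A$. We may assume that this amalgam is a substructure of $M$ containing $C$. Then $[\bar s]\subseteq[\bar r]$, and every tuple in $[\bar s]$ meets the requirement.

Thus the generic tuples form a comeagre subset of $G^n$. Let $\bar f$ and $\bar f'$ be generic. Consider the isomorphisms from systems contained in $(M,\bar f)$ onto systems contained in $(M,\bar f')$. The empty map is one of them. By (1) and (2), each of them extends to another whose domain, or image, contains any prescribed point of $M$. A back-and-forth construction now gives $c\in G$ with $c^{-1}f_ic=f_i'$ for all $i$. Hence $G^n$ has a comeagre diagonal conjugacy class.
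\end{proof}

\end{document}
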